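\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Untwisting A Family Of Twisted Thue Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be a root of Shanks' polynomial $X^3-(n-1)X^2-(n+2)X-1$.
Hilgart, Premstaller and Ziegler recently solved the twisted Thue equations
$$N_{\QQ(\lambda)/\QQ}(X-\lambda^tY)=\pm1$$
for all integers $n$ and $t\neq0$. We replace the theoretical part of their
proof by a much shorter argument, which turns a solution of the twisted
equation into a small value of the untwisted form. The bound for $n$ drops
from $1.45\cdot10^7$ to $2\cdot10^5$, and for $n\geq100$ a single numerical
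inequality remains to be tested. Like the original, the argument ends in a
finite machine computation. We specify it and prove that it suffices, but we
have not run it. For its outcome we rely on the original authors.
\end{abstract}

\maketitle

\section{Introduction}

Any single Thue equation can be solved by an algorithm: Baker's method
\cite{baker} bounds the solutions, and the procedure of Tzanakis and de Weger
\cite{tdw} finds them in practice. To solve an infinite family, one has to cut
it down to a manageable number of its members.

Thomas \cite{thomas} did this for the family
\begin{equation}\label{eq-thomas}
F_n(X,Y)=X^3-(n-1)X^2Y-(n+2)XY^2-Y^3=\pm1,
\end{equation}
and Mignotte \cite{mignotte} settled the values of $n$ that were left open.
If $\lambda$ is the largest root of $F_n(X,1)$, the other two are
$$\lambda_1=-\frac1{\lambda+1},\qquad\lambda_2=-\frac{\lambda+1}{\lambda}.$$
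Levesque and Waldschmidt \cite{lw} introduced the twisted equations
\begin{equation}\label{eq-twisted}
F_{n,t}(X,Y)=(X-\lambda^tY)(X-\lambda_1^tY)(X-\lambda_2^tY)=\pm1,
\qquad t\neq0.
\end{equation}
They proved an effective finiteness theorem and asked whether their list of
solutions was complete. Hilgart, Premstaller and Ziegler \cite{hpz} showed that
it is. Twists with two exponents are studied in \cite{hz,lu}.

Because $F_{-n-1,t}(X,Y)=F_{n,-t}(X,Y)=F_{n,t}(-Y,-X)$, the following statement
describes the solutions for all $n\in\ZZ$ and all $t\neq0$.

\begin{theorem}[Hilgart--Premstaller--Ziegler]\label{theo-main}
Let $n\geq0$ and $t\geq1$. Up to replacing $(x,y)$ by $(-x,-y)$, the integer
solutions of \eqref{eq-twisted} are $(1,0)$ and $(0,1)$, the pair $(1,-1)$ when
$t=1$, and the following:
$$\begin{array}{c|l}
(n,t)&(x,y)\\ \hline
(0,1)&(-9,5),\ (-4,9),\ (-2,1),\ (-1,2),\ (1,1),\ (5,4)\\
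(1,1)&(-3,2),\ (1,-3),\ (2,1)\\
(3,1)&(-9,7),\ (-2,9),\ (7,2)\\
(0,2)&(1,1),\ (1,5),\ (2,1),\ (3,1),\ (3,2),\ (13,4),\ (14,9)\\
(1,2)&(2,1),\ (3,1),\ (7,2),\ (7,3)\\
(2,2)&(2,1),\ (7,1)\\
(4,2)&(3,2)\\
(0,3)&(2,1)\\
(0,5)&(3,1),\ (19,-1)
\end{array}$$
\end{theorem}

The case $t=1$ is the theorem of Thomas and Mignotte, and as in \cite{hpz} we
take it as known. For $t\geq2$ we proceed in two steps.
\begin{itemize}
\item In Section~\ref{sec-tw} we attach to each solution with $xy\neq0$ a pair
of integers at which the \emph{untwisted} form $F_n$ is at most
$(\lambda+1)^{2t}$ in absolute value. Classical bounds for Thue inequalities
then give a linear form
$$\Lambda=A\log\lambda-B\log|\lambda_2|$$
which is exponentially small in $t$, while $B$ is at most linear in $t$. For
$n\geq100$ we get $B\leq18t$. One application of Laurent's bound now yields
$n<2\cdot10^5$.
\item In Section~\ref{sec-small} we describe the remaining computation. It
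tests one inequality for $100\leq n<2\cdot10^5$ and solves finitely many Thue
equations for $n<100$.
\end{itemize}

Several parts of \cite{hpz} become unnecessary. We need no case distinction by
the sizes of $y$, $A$ and $t$, no iteration of Laurent's general theorem, and no
separate argument for $n=0,1$. The sieve over $275540\leq n\leq1.45\cdot10^7$,
which took $36$ of the roughly $39$ hours of computing in \cite{hpz},
disappears.

\smallskip\noindent
\textbf{What is not done here.} The reduction to a finite computation
(Proposition~\ref{prop-bounds}) is proved in full and uses no lemma of
\cite{hpz}. The computation itself has not been rerun. Taken alone, this paper
therefore proves Theorem~\ref{theo-main} for $n\geq2\cdot10^5$, and for
$n\geq100$ with $t\leq(n\log n-1)/18$. For the other parameters it falls short
of an independent proof by the machine step of Section~\ref{sec-small}, whose
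outcome we take from \cite{hpz}.
\smallskip

The form $\Lambda$, the use of Laurent's bound on it and the continued fraction
step follow \cite{hpz}. Vukusic and Ziegler \cite{vz} use the same scheme for a
unit equation. The observation that $B/A$ is about $n\log n$ goes back to Thomas
\cite{thomas}. The numbers $w_i$ of Section~\ref{sec-tw} are the terms of
Siegel's identity, viewed as in Okazaki \cite{okazaki} as a lattice point of
trace zero. What we add is the passage to $F_n$, which makes the hypergeometric
bound of Lettl, Peth\H{o} and Voutier \cite{lpv} available for all $t$ at once.

\section{Auxiliary results}

Let $n\geq0$, and put
$$\rho=\lambda+1,\qquad d=n^2+n+7,\qquad
\xi_n=\frac{\log\lambda}{\log|\lambda_2|}.$$
The polynomial $F_n(X,1)$ has discriminant $d^2$, and $\QQ(\lambda)$ is a cyclic
cubic field. The ring $\ZZ[\lambda]$ contains all three roots, and
$\lambda,\lambda_2$ are fundamental units of this ring
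\cite[Theorem~3.10]{thomas79}. In particular $\xi_n$ is irrational.

For $n=0$ and $n=1$ we have $\lambda=1.2469\ldots$ and $\lambda=1.8793\ldots$,
and $n<\lambda<n+1$ holds for all $n\geq1$. From $|\lambda_2|=1+1/\lambda$ we get
\begin{equation}\label{eq-xi}
\frac1\rho<\log|\lambda_2|<\frac1\lambda,\qquad
\xi_n>\lambda\log\lambda>0.275.
\end{equation}

We write $\vartheta_1,\vartheta_2,\vartheta_3$ for the roots in order of
decreasing absolute value. They are $\lambda,\lambda_2,\lambda_1$ if $n\geq1$,
and $\lambda_2,\lambda,\lambda_1$ if $n=0$. In both cases
\begin{equation}\label{eq-roots}
\rho>|\vartheta_1|>|\vartheta_2|>1>|\vartheta_3|=\frac1\rho,\qquad
\vartheta_1\vartheta_2\vartheta_3=1.
\end{equation}
Finally, let $r=|\vartheta_1/\vartheta_2|$. Then $r=1.44\ldots$ for $n=0$, and
$r=\lambda^2/(\lambda+1)>1.226$ for $n\geq1$. Hence
\begin{equation}\label{eq-r}
\log r>0.2,\qquad n-1<r<\rho.
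\end{equation}

\subsection{Thue inequalities}

We quote two results. The first is \cite[Theorem~3]{lpv}, in the form given in
\cite[Section~4]{hoshi}, where the parameter is $n-1$.

\begin{theorem}[Lettl--Peth\H{o}--Voutier]\label{theo-lpv}
Let $n\geq31$ and $m\geq1$ be integers, and put
$$\kappa=\frac{\log\sqrt d+0.83}{\log(n+\frac12)-1.3}.$$
If $X,Y$ are coprime integers with $|F_n(X,Y)|\leq m$, $-Y/2<X\leq Y$ and
$Y\geq8m/(2n+1)$, then
$$Y^{2-\kappa}<17.78\cdot2.59^\kappa\,m.$$
\end{theorem}

The second is \cite[Theorem~3]{bg} for degree $3$ and unit rank $2$. It rests on
Baker's method, and we need it only for $n<100$.

\begin{theorem}[Bugeaud--Gy\H{o}ry]\label{theo-bg}
Let $F$ be an irreducible binary cubic form with integer coefficients of
absolute value at most $H$, where $H\geq3$. Suppose that a root of $F(X,1)$
generates a totally real field of regulator $R$. If $m\geq3$ and $X,Y$ are
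integers with $0<|F(X,Y)|\leq m$, then
$$\log\max\{|X|,|Y|\}\leq3^{94}R\max\{\log R,1\}\bigl(R+\log(Hm)\bigr).$$
\end{theorem}

We combine them into one statement. From now on let
$$c=\begin{cases}
10^{49}&\text{if }0\leq n<100,\\
3&\text{if }100\leq n<10^5,\\
1.27&\text{if }n\geq10^5.
\end{cases}$$

\begin{lemma}\label{lem-ineq}
Every pair of integers $(X,Y)\neq(0,0)$ satisfies
$$5\rho\max\{|X|,|Y|\}\leq\left(\frac d2\,|F_n(X,Y)|\right)^c.$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $X$ and $Y$ are coprime. Put $m=|F_n(X,Y)|$.

Let $n<100$, so that $\rho<101$. The regulator of $\QQ(\lambda)$ is at most that
of the units $\lambda,\lambda_2$, which is
$(\log\rho)^2-\log\lambda\log|\lambda_2|<22$. Theorem~\ref{theo-bg}, with
$H=101$ and with $3m$ in place of $m$, gives
$$\log\max\{|X|,|Y|\}\leq3^{94}\cdot22\log22\cdot\bigl(22+\log(303m)\bigr)
<2\cdot10^{48}\log(3m).$$
The claim follows, since $5\rho<3^6$ and $d/2>3$.

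Let $n\geq100$. The substitution $(X,Y)\mapsto(Y,-X-Y)$ and the change of sign
preserve both $m$ and $\max\{|X|,|Y|,|X+Y|\}$. The substitution acts on $z=X/Y$
by $z\mapsto-1/(z+1)$, with fundamental domain $(-\frac12,1]$. So we can pass to
a pair $(X',Y')$ with $-Y'/2<X'\leq Y'$, and then $\max\{|X|,|Y|\}\leq2Y'$.

Since $\log\sqrt d<\log(n+\frac12)+0.01$, we have $\kappa<1+2.14/(\log n-1.3)$.
Thus $\kappa<1.65$, and $\kappa<1.21$ if $n\geq10^5$. In both ranges
$2-\kappa>1/c$. As $17.78\cdot2.59^2<120$, Theorem~\ref{theo-lpv} gives
$Y'\leq(120m)^c$, a bound which is trivial when $Y'<8m/(2n+1)$.

It remains to check that $10\rho\leq(d/240)^c$. For $c=3$ the right side exceeds
$(n/3)^3$, and for $n\geq10^5$ it exceeds $400n$. Both are larger than $10(n+2)$.
\end{proof}

\subsection{Linear forms in logarithms}

Let $h$ denote the absolute logarithmic height. We use the case $m=30$ of
\cite[Corollary~2]{laurent}.

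\begin{theorem}[Laurent]\label{theo-laurent}
Let $\gamma_1,\gamma_2>1$ be multiplicatively independent real algebraic numbers
which generate a field of degree $D$. Let $b_1,b_2$ be positive integers, let
$a_i\geq\max\{h(\gamma_i),(\log\gamma_i)/D,1/D\}$, and put
$b=b_1/(Da_2)+b_2/(Da_1)$. Then
$$\log|b_2\log\gamma_2-b_1\log\gamma_1|\geq
-17.9\,D^4\max\{\log b+0.38,\,30/D,\,1\}^2a_1a_2.$$
\end{theorem}

\section{The twisted Thue equation}\label{sec-tw}

Let $t\geq2$, and let $(x,y)$ be a solution of \eqref{eq-twisted} with $xy\neq0$.
In the next two lemmas we assume that
\begin{equation}\label{eq-assume}
r^t\geq50\rho.
\end{equation}
For $n\geq100$ this is automatic, because $(n-1)^2>50(n+2)$. We put
$\varepsilon=r^{-t}$, so that $\varepsilon<0.01$.

We read indices modulo $3$, and let $\sigma$ be the automorphism of
$\QQ(\lambda)$ with $\sigma(\vartheta_i)=\vartheta_{i+1}$. Define
$$\alpha_i=\vartheta_i^t,\qquad\beta_i=x-\alpha_iy,\qquad
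w_i=\beta_i(\alpha_{i+1}-\alpha_{i+2}),\qquad M=\max_i|w_i|.$$
The $\beta_i$ have product $\pm1$, so they are units of $\ZZ[\lambda]$, and
$$\Delta:=|w_1w_2w_3|
=|(\alpha_1-\alpha_2)(\alpha_2-\alpha_3)(\alpha_3-\alpha_1)|.$$
By \eqref{eq-roots} and \eqref{eq-r}, each of $|\alpha_2/\alpha_1|$,
$|\alpha_3/\alpha_2|$ and $1/|\alpha_1|$ is at most $\varepsilon$. Moreover
\begin{equation}\label{eq-Delta}
|\alpha_1\alpha_2|=\rho^t,\qquad
(1-\varepsilon)^3\leq\frac{\Delta}{|\alpha_1^2\alpha_2|}\leq(1+\varepsilon)^3.
\end{equation}

The first lemma removes the twist.

\begin{lemma}\label{lem-untwist}
There are integers $X,Y$ such that
\begin{equation}\label{eq-untwist}
w_i=(\vartheta_{i+1}-\vartheta_{i+2})(X-\vartheta_iY)\qquad(i=1,2,3).
\end{equation}
Consequently $|F_n(X,Y)|=\Delta/d$ and $|\alpha_2|M\leq\frac45\rho^{2ct}$.
\end{lemma}

\begin{proof}
Since $\alpha_1\alpha_2\alpha_3=1$, we have
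$$w_1=\left(x\alpha_2+\frac y{\alpha_2}\right)
-\left(x\alpha_3+\frac y{\alpha_3}\right).$$
As $\vartheta_i$ is a unit, there are integers $g_0,g_1,g_2$ with
$x\alpha_i+y/\alpha_i=g_0+g_1\vartheta_i+g_2\vartheta_i^2$ for all $i$. Using
$\vartheta_2+\vartheta_3=n-1-\vartheta_1$, we get
$$w_1=(\vartheta_2-\vartheta_3)\bigl(g_1+(n-1)g_2-g_2\vartheta_1\bigr).$$
Applying $\sigma$ gives \eqref{eq-untwist} with $X=g_1+(n-1)g_2$ and $Y=g_2$.
Multiplying the three equations gives $\Delta=d\,|F_n(X,Y)|$.

By \eqref{eq-Delta} we have $\Delta/2\leq\rho^{2t}/|\alpha_2|$. Further,
\eqref{eq-untwist} can be written as
$$w_i=X(\vartheta_{i+1}-\vartheta_{i+2})
+Y(\vartheta_{i+1}^{-1}-\vartheta_{i+2}^{-1}).$$
Hence \eqref{eq-roots} and Lemma~\ref{lem-ineq} yield
\[
M\leq4\rho\max\{|X|,|Y|\}\leq\frac45\left(\frac\Delta2\right)^c
\leq\frac45\cdot\frac{\rho^{2ct}}{|\alpha_2|}.\qedhere
\]
\end{proof}

For example, the solution $(3,2)$ for $(n,t)=(4,2)$ becomes $F_4(11,-9)=-19$.

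\begin{lemma}\label{lem-form}
There are positive integers $A,B$ with
$$\bigl|A\log\lambda-B\log|\lambda_2|\bigr|<5r^{-t}
\qquad\text{and}\qquad B\leq6ct.$$
\end{lemma}

\begin{proof}
We first construct a unit of absolute value close to $1$. Expanding the
definition of the $w_i$ gives
$$w_1+w_2+w_3=0,\qquad|\alpha_1w_1+\alpha_2w_2+\alpha_3w_3|=|y|\Delta.$$
As $y\neq0$, the second identity shows that
$\Delta\leq M|\alpha_1|/(1-\varepsilon)$. Choose $j$ with $|w_j|$ minimal. By
the first identity, $|w_{j+1}|$ and $|w_{j+2}|$ are $M$ and $M-|w_j|$ in some
order, and both are at least $M/2$. With \eqref{eq-Delta} we obtain
$$\frac{|w_j|}M\leq\frac{2\Delta}{M^3}
\leq\frac{2|\alpha_1|^3}{(1-\varepsilon)^3\Delta^2}
\leq\frac2{(1-\varepsilon)^9|\alpha_1\alpha_2^2|}<2.2\,\varepsilon.$$
Therefore $\bigl|\log|w_{j+1}/w_{j+2}|\bigr|<2.3\,\varepsilon$.

In each $w_i$ we now keep only the term of $\alpha_{i+1}-\alpha_{i+2}$ with the
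larger absolute value. Up to sign, this gives the units
$$u_1=\beta_1\alpha_2,\qquad u_2=\beta_2\alpha_1,\qquad u_3=\beta_3\alpha_1,$$
and $1-\varepsilon\leq|w_i/u_i|\leq1+\varepsilon$. Hence $\gamma=u_{j+1}/u_{j+2}$
satisfies $\bigl|\log|\gamma|\bigr|<5\varepsilon$. Observe that
$$\gamma=\frac\eta{\sigma(\eta)},\qquad\text{where}\qquad
\eta=\begin{cases}
\beta_2&\text{if }j=1,\\
\beta_3\alpha_1&\text{if }j=2,\\
\beta_1/\alpha_1&\text{if }j=3.
\end{cases}$$

Next we show that $|\gamma|\neq1$. Otherwise $\gamma=1$, because $\gamma$ has
norm $1$. Then $\eta$ is a rational unit, so $\eta=\pm1$. For $j=1$ this forces
$y=0$, and for $j=3$ it forces $x=0$. For $j=2$ it gives
$|\beta_3|=1/|\alpha_1|<1$ and $|\beta_1|=1/|\alpha_2|<1$, whereas
$|\beta_1-\beta_3|\geq|\alpha_1-\alpha_3|>99$.

Thus $\gamma=\pm\lambda^A\lambda_2^{-B}$ with $(A,B)\neq(0,0)$. By
\eqref{eq-assume} we have $5\varepsilon\leq1/(10\rho)$, which is less than both
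$\log\lambda$ and $\log|\lambda_2|$. So $A$ and $B$ are non-zero and have the
same sign. Replacing $\gamma$ by $1/\gamma$ if necessary, we may take them to be
positive.

It remains to bound $B$. The automorphism which sends $\lambda$ to $\lambda_2$
sends $\lambda_2$ to $\lambda_1$. So $\gamma$ has a conjugate of absolute value
$|\lambda_2|^A\rho^B>\rho^B$. On the other hand, each conjugate of $\eta$ has
one of the forms $\beta_i$, $\beta_i\alpha_{i+1}$,
$\beta_i\alpha_{i+1}\alpha_{i+2}$. By Lemma~\ref{lem-untwist}, its absolute
value is at most
$$|\alpha_2u_i|\leq\frac{|\alpha_2|M}{1-\varepsilon}\leq\rho^{2ct}.$$
Each conjugate of $\gamma$ has the form $\eta'/\eta''=\pm(\eta')^2\eta'''$,
where $\eta',\eta'',\eta'''$ are the conjugates of $\eta$ in some order.
Therefore $\rho^B\leq\rho^{6ct}$.
\end{proof}

\subsection{Bounding the parameters}

Write $\|\cdot\|$ for the distance to the nearest integer, and put
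$$\delta_n=\min_{1\leq q\leq10^{60}}\|q\,\xi_n\|,\qquad
T_n=\frac{\log(5\rho/\delta_n)}{\log r},$$
where $q$ runs over integers. We have $\delta_n>0$ because $\xi_n$ is
irrational, and $\delta_n<1/10$ by Dirichlet's approximation theorem.

\begin{prop}\label{prop-bounds}
Let $n\geq0$ and $t\geq2$, and suppose that \eqref{eq-twisted} has a solution
with $xy\neq0$. Then
$$n<2\cdot10^5\qquad\text{and}\qquad t<T_n.$$
If $n\geq100$, then in addition $t>(n\log n-1)/18$, and
\begin{equation}\label{eq-test}
\|A\,\xi_n\|<10^{-49}\quad\text{for some integer $A$ with }
1\leq A<\frac{6\cdot10^5}n.
\end{equation}
\end{prop}

\begin{proof}
If \eqref{eq-assume} fails, then $n<100$ and $r^t<50\rho<5\rho/\delta_n$, and we
are done. Otherwise take $A$ and $B$ from Lemma~\ref{lem-form}. By \eqref{eq-xi},
\begin{equation}\label{eq-approx}
|A\,\xi_n-B|<5\rho\,r^{-t}\leq\frac1{10}.
\end{equation}
In particular $A/B<1.1/\xi_n$.

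Put
$$L=\log(n+3),\qquad b=\frac{A+B}L,\qquad\ell=\max\{\log b+0.38,\,10\}.$$
Both $\lambda$ and $|\lambda_2|$ have height $\frac13\log\rho$, so
Theorem~\ref{theo-laurent} applies with $D=3$ and $a_1=a_2=L/3$. Together with
Lemma~\ref{lem-form} it gives
$$t\log r<\log5+161.1\,L^2\ell^2<161.2\,L^2\ell^2.$$
Since $B\leq6ct$, it follows that
\begin{equation}\label{eq-b}
\frac b{\ell^2}<967.2\,c\left(1+\frac{1.1}{\xi_n}\right)\frac L{\log r}.
\end{equation}
The left side is an increasing function of $b$.

Let $n<100$. By \eqref{eq-xi} and \eqref{eq-r}, the right side of \eqref{eq-b}
is less than $1.2\cdot10^{54}$. Hence $b<10^{59}$ and $A<bL<10^{60}$.

Let $n\geq100$. Then $\xi_n>n\log n>460$ and $L<1.009\log(n-1)$, so the right
side of \eqref{eq-b} is less than $980c$. This gives $b<550000$ if $c=3$, and
$b<198000$ if $c=1.27$. By \eqref{eq-approx},
$$An\log n<A\,\xi_n<A+B=bL,\qquad\text{so}\qquad An<1.009\,b.$$
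Thus $An<6\cdot10^5$ always, and $An<2\cdot10^5$ if $n\geq10^5$. In particular
$n<2\cdot10^5$. Moreover $18t\geq B>n\log n-1$, whence $t\geq26$. Now
\eqref{eq-approx} gives
$$\|A\,\xi_n\|<\frac{5(n+2)}{(n-1)^{26}}\leq\frac{510}{99^{26}}<10^{-49},$$
which proves \eqref{eq-test}.

For every $n$ we have found that $A<10^{60}$. So \eqref{eq-approx} implies
$\delta_n<5\rho\,r^{-t}$, that is, $t<T_n$.
\end{proof}

\section{The remaining Thue equations}\label{sec-small}

The solutions with $xy=0$ are $(\pm1,0)$ and $(0,\pm1)$, and the case $t=1$ is
covered by \cite{thomas,mignotte}. By Proposition~\ref{prop-bounds}, the
following finite procedure finds all other solutions with $n\geq0$ and $t\geq1$.

\begin{enumerate}
\item For $100\leq n<2\cdot10^5$, compute $\xi_n$ to $60$ decimal places, and
discard $n$ if this shows that \eqref{eq-test} fails. Fewer than $5\cdot10^6$
products $A\,\xi_n$ have to be examined in total.
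\item For $0\leq n<100$, and for any $n$ not discarded in step~(1), compute an
upper bound for $T_n$. Here $\delta_n=\|q\,\xi_n\|$, where $q$ is the largest
denominator of a convergent of $\xi_n$ with $q\leq10^{60}$. Solve
\eqref{eq-twisted} for each $t\geq2$ below this bound by the algorithm of
\cite{tdw}. The fundamental units it needs are $\lambda$ and $\lambda_2$, for
every $t$.
\end{enumerate}

Theorem~\ref{theo-main} is therefore equivalent to the statement that this
procedure returns, apart from the solutions with $xy=0$, the rows of the table
with $t\geq2$. This statement is the one point that we have not verified
ourselves. Computations of both kinds are reported in \cite[Section~4]{hpz}.
There the continued fraction of $1/\xi_n$ is used to bound $t$ for each $n$ up
to $1.45\cdot10^7$, and the equations that survive are solved by machine. The
solutions found are those of the table.

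We close with two remarks on the size of the computation, which play no part in
the argument. The continued fraction bounds for $t$ listed in \cite{hpz} for
$n=10^2$, $10^3$ and $10^5$ are $11$, $8$ and $5$. These lie far below our lower
bound $26$, so step~(1) should discard every $n$. If the numbers $\delta_n$ have
their expected size of about $10^{-60}$, then step~(2) concerns some $6000$
equations in all.

\end{document}
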